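\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\ee}{\mathbf e}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\tO}{\widetilde O}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\pfof}[1]{\medskip\noindent{\bf Proof of #1: }}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Superpolynomially many unimodular cyclic $p$-roots,\\ found near a Gaussian}
\author{Claude}
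\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

A sequence is bi-unimodular if all its entries, and all entries of its normalized Fourier transform, have modulus one. The Gaussians are the classical examples, and Enflo's question whether there are others of prime length $p$ led Bj\"orck \cite{Bj} to the cyclic $p$-roots. Haagerup \cite{Ha} proved that the number of bi-unimodular $p$-sequences with first entry 1 is at most $\binom{2p-2}{p-1}$. The constructions known to us give only polynomially many. In this paper we prove that for every sufficiently large prime there are at least $\exp(p^\delta)$, where $\delta>0$ is an absolute constant.

The same bound then holds for the unimodular cyclic $p$-roots, for the lines unbiased to both the standard basis and the Fourier basis, and for the equivalence classes of circulant complex Hadamard matrices of order $p$.

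The earlier explicit examples come from multiplicative symmetry. Those of index 2 are due to Bj\"orck \cite{Bj}, de la Harpe and Jones \cite{HJ}, and Munemasa and Watatani \cite{MW}. Bj\"orck and Haagerup \cite{BH} determined those of index 3; there are $12p^2$ of them when $p\equiv1\pmod 6$, $p\neq7$. Benoist \cite{Be} used Floer homology to prove the existence of examples which are neither Gaussian nor of index 2. A theorem of Cho \cite{Cho} would give $2^{p-1}$ examples if two Clifford tori were known to meet transversally at every intersection point, but without such information it guarantees only one.

Our sequences are small perturbations of a Gaussian. We show that a binary quadratic form whose discriminant is a small negative multiple of $p$ gives an approximate solution, with a shape governed by a fixed elliptic system on a 2-torus. We superpose about $p^\delta$ of these, chosen at random. The difficulty is to prove that the Jacobian is invertible, so that Newton's method applies. Each form creates a few resonances, and we prove that the other forms move the corresponding eigenvalues away from zero. The reduction to clusters of resonant frequencies is borrowed from the work of Craig and Wayne \cite{CW} and Bourgain \cite{Bo} on nonlinear waves, and the averaging of eigenvalues from Wegner \cite{We}.

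Sections \ref{sec-not}--\ref{sec-num} contain the statement and the tools. The ``main problem'' of Sections \ref{sec-red} and \ref{sec-sol} is to correct the superposition to an exact solution.

\section{Notation, statement of the result, and an equivalent equation}\label{sec-not}

Let $p$ be an odd prime and $\omega=\exp(2\pi i/p)$. For $x=(x_j)_{j\in\Z_p}$ put $\hat x_\nu=p^{-1/2}\sum_jx_j\omega^{j\nu}$. We call $x$ {\it bi-unimodular} if $|x_j|=|\hat x_j|=1$ for all $j$, and {\it normalized} if $x_0=1$.

\begin{theorem}\label{main}
For every $\theta>0$ there is a $\delta>0$ such that, for all sufficiently large primes $p$, there are at least $\exp(p^\delta)$ normalized bi-unimodular $p$-sequences $x$ satisfying
\[
x_{-j}=x_j,\qquad |x_j-\omega^{a_0j^2}|\le p^{-1/2+\theta}\qquad(j\in\Z_p),
\]
with one and the same $a_0\in\Z_p^*$.
\end{theorem}

We write a function on $\Z_p$ as $f_j=\sum_\kappa f(\kappa)\omega^{\kappa j}$ and work with the coefficients $f(\kappa)$. Thus products become convolutions, and $\|f\|_1=\sum|f(\kappa)|$ is an algebra norm. Real even functions have real even coefficients.

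Let $a\in\Z_p^*$; it will be chosen in Section \ref{sec-num}. Let $r(\kappa)$ and $b(\kappa,\kappa')$ be the integers in $(-p/2,p/2)$ congruent to $a\kappa^2$ and $2a\kappa\kappa'$. Put
\[
\sigma(\kappa)=(-1)^{r(\kappa)},\qquad T(\kappa)=\frac{\pi r(\kappa)}{2p},\qquad D(\kappa)=\sin 2T(\kappa).
\]
Then $|T|<\pi/4$, $|D|\ge2|r|/p$, and
\begin{equation}\label{mult}
\sigma(\kappa)e^{2iT(\kappa)}=\omega^{a\kappa^2/2},
\end{equation}
where the exponent is computed in $\Z_p$. Functions of $\kappa$ such as $\sigma$, $D$ and $\tan T$ will act by multiplication on the coefficients.

Let $\Theta(y)=1-\sqrt{1-y^2}$. If $\|\ph\|_1$ is less than a suitable absolute constant, the equations
\begin{equation}\label{yz}
y=\ph+(\tan T)\Theta(y),\qquad z=\sigma\ph-(\tan T)\Theta(z)
\end{equation}
define $y$ and $z$ as convergent power series in $\ph$. Put
\begin{equation}\label{G}
G(\ph)=D\ph+\Theta(y)-\sigma\Theta(z).
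\end{equation}

\begin{proposition}\label{equiv}
Let $\ph$ be real and even, with $\|\ph\|_1$ small and $\ph(0)=0$. If $G(\ph)(\kappa)=0$ for all $\kappa\ne0$, then
\[
x_j=\omega^{-j^2/(2a)}f_j,\qquad f=1-\Theta(y)+iy,
\]
is bi-unimodular. Different $\ph$ give sequences which are not proportional.
\end{proposition}

\pf Both $f$ and $f'=1-\Theta(z)+iz$ are unimodular. By \eqref{yz},
\begin{align*}
e^{iT}f&=1-(\sin T)\ph-(\cos T)^{-1}\Theta(y)+i(\cos T)\ph,\\
e^{-iT}\sigma f'&=1+(\sin T)\ph-(\cos T)^{-1}\sigma\Theta(z)+i(\cos T)\ph .
\end{align*}
The difference is $(\cos T)^{-1}G(\ph)$, so the two functions have the same coefficients at all $\kappa\neq0$. They have the same $\ell^2$-norm and positive coefficients at $0$, so they are equal. Hence $f'(\kappa)=\omega^{a\kappa^2/2}f(\kappa)$. Completing the square in the Gauss sum gives
\[
|\hat x_\nu|=\Big|\sum_\kappa f(\kappa)\omega^{a(\kappa+\nu)^2/2}\Big|=|f'_{a\nu}|=1 .
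\]
Since $f(0)>0$, proportional $f$ are equal, and $y=\mathrm{Im}\,f$ determines $\ph$.\done

We have $G=D+G_2+G_3+\cdots$, where $G_m(\ph)(\kappa)$ is a sum over $\kappa_1+\dots+\kappa_m=\kappa$ of $\ph(\kappa_1)\cdots\ph(\kappa_m)$ times a real kernel bounded by $C^m$, with $C$ absolute. In particular
\[
G_2(\ph)=\tfrac12\big(\ph^2-\sigma(\sigma\ph)^2\big),\qquad
G_3(\ph)=\tfrac12\ph\,(\tan T)(\ph^2)+\tfrac12\sigma\big(\sigma\ph\cdot(\tan T)((\sigma\ph)^2)\big).
\]
The kernel $\chi(\kappa_1,\kappa_2)$ of $G_2$ equals $1$ if $\sigma(\kappa_1)\sigma(\kappa_2)\sigma(\kappa_1+\kappa_2)=-1$, and $0$ otherwise. We write $A[\ph]=G_2'(\ph)$ for the matrix with entries $2\chi(\kappa-\kappa',\kappa')\ph(\kappa-\kappa')$. If $m_y,m_z$ denote multiplication by $\Theta'(y),\Theta'(z)$, then
\begin{equation}\label{Gprime}
G'(\ph)=D+m_y\big(1-(\tan T)m_y\big)^{-1}-\sigma m_z\big(1+(\tan T)m_z\big)^{-1}\sigma .
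\end{equation}
For real even $\ph$ this is a real symmetric matrix.

The next formula contains both a cancellation and a double pole, and we shall use both.

\begin{lemma}\label{self}
Let $\ph$ be real and even, and let $\nu+k\ne0$ for all $k$ in its support. The $(\nu,\nu)$ entry of $G_3'(\ph)-A[\ph]D^{-1}A[\ph]$ is
\begin{equation}\label{Sigma}
\Sigma_\ph(\nu)=\sum_k\frac{\ph(k)^2\sin 2s_k}{\cos(s_k+\vartheta_k)\cos(s_k-\vartheta_k)},\qquad s_k=T(\nu)+T(k),\quad \vartheta_k=\frac{\pi a\nu k}{p}.
\end{equation}
Moreover $|\cos(s_k\pm\vartheta_k)|\ge\frac12|D(\nu\pm k)|$.
\end{lemma}

\pf Put $t=T(\nu+k)$. The entry is $\sum_k\ph(k)^2\big(2\tan t-4\chi(\nu,k)/\sin2t\big)$. The bracket equals $2\tan(t+\frac\pi2\chi(\nu,k))$, and by \eqref{mult} we have $t+\frac\pi2\chi(\nu,k)\equiv s_k+\vartheta_k\pmod\pi$. This gives the last assertion, and averaging over $\pm k$ gives \eqref{Sigma}.\done

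From now on $\eps>0$ is fixed and sufficiently small, and $p\to\infty$. Let $c$ be an odd integer nearest to $p^{\eps^3}$, and put
\[
g=c^{1/3},\qquad N=c^{21},\qquad P=p^{\eps^2},\qquad \rho=(\log p)^2 .
\]
We write $X\lesssim Y$ or $X=\tO(Y)$ for $|X|\le p^{C\eps}Y$ with $C$ absolute. Exponents written $O(1)$ are also absolute, so any factor $c^{O(1)}$ is less than $P^{1/100}$. For $n\in\Z^2$ let $|n|=|n_1|+|n_2|$, and put $\Lambda=\{n:0<|n|\le\rho\}$. The distance from a real number $t$ to $\Z$ is denoted by $\langle t\rangle$.

\section{The model equation}\label{sec-model}

For functions on $\Z^2$, let $(u\star v)(n)$ be the sum of $u(n')v(n'')$ over those $n'+n''=n$ for which $n'$ and $n''$ lie in different nonzero classes modulo $2\Z^2$. Note that $u\star v$ vanishes on $2\Z^2$. Let $q_0(n)=n_1^2+n_2^2$.

\begin{proposition}\label{model}
There are a $\beta>0$ and a real even function $u$ on $\Z^2$, with $u(0)=0$ and $\|u\|:=\sum|u(n)|e^{\beta|n|}<\infty$, such that

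{\rm(a)} $q_0u=u\star u$;

{\rm(b)} $q_0v=2u\star v$ has no nonzero even solution with $v(0)=0$ and $\|v\|<\infty$;

{\rm(c)} $u(1,0)>0$ and $\sum_{j\ge3}j^2u(j,0)^2\le\frac1{10}u(1,0)^2$.
\end{proposition}

\pf We solve
\begin{equation}\label{pde}
-\Delta\theta_1=\theta_2\theta_3,\qquad-\Delta\theta_2=\theta_1\theta_3,\qquad-\Delta\theta_3=\theta_1\theta_2
\end{equation}
on $(\mathbb R/2\pi\Z)^2$, where $\theta_1,\theta_2,\theta_3$ have frequencies congruent to $(1,0),(0,1),(1,1)$ modulo 2. The Fourier coefficients $u$ of $\frac12(\theta_1+\theta_2+\theta_3)$ then satisfy (a).

Write $F^\sharp(x,y)=F(y,x)$. Consider the convex set of pairs
\[
F_1=\cos x+\mu\cos x\cos2y+f_1,\qquad F_3=\cos x\cos y+f_3 ,
\]
where $0\le\mu\le0.26$, and $f_1,f_3$ are nonnegative combinations of the remaining functions $\cos ix\cos jy$ of the right parity, with coefficient sums at most $0.05$ and $0.07$. Put $m=1+\mu/2$. Then
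\[
F_1^\sharp F_3=\tfrac12(1+\cos2y)\big(m\cos x+\tfrac\mu2\cos3x\big)+f,
\]
where $f$ has nonnegative coefficients with sum at most $0.05+1.31\cdot0.07<0.142$. Let $\lambda_1\ge m/2$ be the coefficient of $\cos x$ in $F_1^\sharp F_3$, and $\lambda_3\ge m^2$ that of $\cos x\cos y$ in $F_1F_1^\sharp$. Map the pair to
\[
\Big(\lambda_1^{-1}(-\Delta)^{-1}(F_1^\sharp F_3),\ 2\lambda_3^{-1}(-\Delta)^{-1}(F_1F_1^\sharp)\Big).
\]
The new $\mu$ lies between $0.2/1.284>0.155$ and $0.2\cdot1.284<0.26$. The new coefficient sums are at most
\[
\frac2m\Big(\frac\mu4\Big(\frac19+\frac1{13}\Big)+\frac{0.142}9\Big)<0.05,\qquad
\frac15\Big(\frac{(1.05+\mu)^2}{m^2}-1\Big)<0.07 .
\]
The map is continuous and compact in the $\ell^1$-norm, so by Schauder's theorem it has a fixed point. We get a solution $(a_1F_1,a_1F_1^\sharp,a_3F_3)$ of \eqref{pde} by taking $a_3=1/\lambda_1$ and $a_1=(2a_3/\lambda_3)^{1/2}\le2m^{-3/2}$. Since $0.155\le\mu\le0.26$,
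\begin{equation}\label{num}
a_1\le1.79,\qquad \sup|\theta_2-a_1\cos y|\le0.52,\qquad a_3\le1.857,\qquad\sup|\theta_3|\le1.99 .
\end{equation}
Continuous solutions of \eqref{pde} are real analytic by elliptic regularity, which gives $\beta$. The coefficients $d_j$ of $\cos jx$ in $f_1$ satisfy $j^2d_j\le(\mu/4+0.142)/\lambda_1<0.42$ and $\sum d_j\le0.05$. This gives (c).

For (b) we must show that the form
\[
\mathcal Q(v)=\sum_i\|\nabla v_i\|_2^2-2\int(\theta_3v_1v_2+\theta_2v_1v_3+\theta_1v_2v_3)
\]
is nondegenerate on even triples with the above parities (the torus has measure one). By \eqref{pde}, $\mathcal Q(\theta)<0$. It therefore suffices to prove that $\mathcal Q$ is positive definite on a hyperplane, for a null vector and $\theta$ would span a plane on which $\mathcal Q\le0$. We use the hyperplane on which the coefficients of $\cos x$ in $v_1$ and of $\cos y$ in $v_2$ have sum zero. The involution $v\mapsto(v_2^\sharp,v_1^\sharp,v_3^\sharp)$ preserves both this hyperplane and $\mathcal Q$, so we may treat its two eigenspaces separately. Put $t_3=\|\nabla v_3\|_2$.

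If $v$ is symmetric, then $v_1,v_2$ have only frequencies with $q_0\ge5$. Put $t_1=\|\nabla v_1\|_2$. The frequencies of $v_3$ have $q_0=2$ or $q_0\ge10$. Multiplying the first part of $v_3$ by $\cos y$ and projecting to $q_0\ge5$ halves its norm. Hence by \eqref{num}
\[
\Big|\int\theta_2v_1v_3\Big|\le\frac{t_1t_3}{\sqrt5}\Big(1.79\sqrt{\tfrac18+\tfrac1{10}}+\frac{0.52}{\sqrt2}\Big)\le0.545\,t_1t_3,\qquad
\Big|\int\theta_3v_1v_2\Big|\le0.398\,t_1^2 .
\]
So $\mathcal Q\ge1.204t_1^2-2.18t_1t_3+t_3^2$, which is positive definite.

If $v$ is antisymmetric, then $v_3$ has only frequencies with $q_0\ge10$. Write $v_1=v_0+w$, where $v_0$ is a multiple of $\cos x$ and $w$ has $q_0\ge5$, and put $t_0=\|\nabla v_0\|_2$, $t_1=\|\nabla w\|_2$. Then
\[
\tfrac12\mathcal Q=t_0^2+t_1^2+\tfrac12t_3^2+\int\theta_3v_1v_1^\sharp-2\int\theta_2v_1v_3 .
\]
Here $\int\theta_3v_0v_0^\sharp\ge0$, $\ |\int\theta_3v_0w^\sharp|\le1.857(\sqrt2/4+0.07)t_0t_1/\sqrt5$, and $v_0\cos y$ is orthogonal to $v_3$. Estimating the other terms by \eqref{num}, we get
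\[
\tfrac12\mathcal Q\ge t_0^2+0.6t_1^2+0.5t_3^2-0.72t_0t_1-0.34t_0t_3-0.66t_1t_3 .
\]
This is also positive definite.\done

The operator $v\mapsto v-2q_0^{-1}(u\star v)$, on even functions vanishing at $0$, is the identity plus a compact operator. By (b) it is invertible. By the implicit function theorem, for every quadratic form $q$ with coefficients within $O(1/g)$ of those of $q_0$ there is an even solution $u_q$ of $qu_q=u_q\star u_q$, vanishing on $2\Z^2$, with $\|u_q-u\|\ll1/g$.

\section{Number theoretic preparations}\label{sec-num}

We begin with two counting lemmas. The first is a known type of bound for points on a modular parabola; compare \cite{CGOS} and \cite{KSSZ}.

\begin{lemma}\label{parab}
Let $\sqrt p\le X\le p$ and $\nu\ne0$. The number of $\kappa$ with $|r(\kappa)|,|r(\kappa+\nu)|\le X$ is at most $X^{3/2}p^{-1/2+o(1)}$.
\end{lemma}

\pf Let $v$ and $w$ be the difference and the sum of $r(\kappa+\nu)$ and $r(\kappa)$. Then $v$ determines $\kappa$, and $v^2\equiv l(2w-l)\pmod p$ with $l=a\nu^2$. For two solutions, $v^2-v'^2\equiv2l(w-w')$. This leaves $O(X^3/p)$ values for the integer $v^2-v'^2$, and each nonzero value comes from $p^{o(1)}$ pairs. So the number $M$ of solutions satisfies $M^2\le 2M+X^3p^{-1+o(1)}$.\done

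\begin{lemma}\label{pairs}
Let $1\le X,Y,B\le p$. The number of pairs of nonzero $\kappa,k$ with $|r(\kappa)|\le X$, $|r(k)|\le Y$ and $|b(\kappa,k)|\le B$ is at most
\[
p^{o(1)}\big(BXY/p+Bp^{-1/3}+(XY)^{1/2}\big).
\]
\end{lemma}

\pf We have $b^2=4r(\kappa)r(k)+zp$ with $z\in\Z$, and by the divisor bound it suffices to count the pairs $(b,z)$. If $8XY\ge p$, there are $O(BXY/p)$. Otherwise $0\le z\le2B^2/p$, and $z=0$ contributes $O((XY)^{1/2})$. For $Z\le z<2Z$, the number $\sqrt{zp}$ is within $\Delta=4XY/\sqrt{Zp}$ of $|b|$. Its second derivative in $z$ has size $\lambda=p^{1/2}Z^{-3/2}$. Van der Corput's second derivative test and the Erd\H os--Tur\'an inequality (see \cite{Mo}) give $O(Z\Delta+Z\lambda^{1/3}+\lambda^{-1/2})$ pairs, and this is $O(BXY/p+Bp^{-1/3})$.\done

Next we construct the quadratic forms. Let $(m_1,m_2)$ be $(1,5)$ if $p\equiv3\pmod4$, and $(3,7)$ otherwise. There are $\gg\sqrt p/\log p$ primes $\ell\in[\sqrt p,2\sqrt p]$ with $(\frac{m_1m_2}{\ell})=-1$. For each of them, $-mp$ is a square modulo $4\ell$ for one $m\in\{m_1,m_2\}$. By the pigeonhole principle there is a set $\mathcal L$ of $\gg\sqrt p/(c\log p)$ such primes which have the same $m$, have the same quadratic character modulo $p$, and lie in an interval $[\ell_0,\ell_0(1+1/c)]$. We choose $a$ with this quadratic character.

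For each $\ell\in\mathcal L$ fix an odd $b_\ell\in(0,2\ell)$ with $b_\ell^2\equiv-mp\pmod{4\ell}$, and $x_1,x_2\in\Z_p$ with $ax_1^2=\ell$ and $x_2=b_\ell x_1/(2\ell)$. Then $a(n_1x_1+n_2x_2)^2$ is congruent to the integral form
\[
Q_\ell(n)=\ell\Big(n_1+\frac{b_\ell}{2\ell}n_2\Big)^2+\frac{mp}{4\ell}n_2^2
\]
of fundamental discriminant $-mp$. Let $c'$ be an odd integer nearest to $2\ell_0c/\sqrt{mp}$, and put
\[
R=c^2\ell_0\asymp c^2\sqrt p,\qquad \eta=\pi R/p\asymp c^2p^{-1/2}.
\]

\begin{definition}
A {\rm frame} is a triple $\tau=(\ell,j,d)$ with $\ell\in\mathcal L$, $j\in\Z$, $|j+c'b_\ell/(2\ell)|\le c/g$ and $d\in\{1,3\}$. We associate with it
\[
k_1=dcx_1,\qquad k_2=d(jx_1+c'x_2),\qquad n\kk=n_1k_1+n_2k_2 .
\]
A random frame is obtained by choosing first $\ell$, and then $j$ and $d$, uniformly.
\end{definition}

For $|n|\le p^{1/5}$ we have
\[
r(n\kk)=d^2Q_\ell(cn_1+jn_2,c'n_2)=d^2R\,q(n),\qquad q=q_0+O(1/g).
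\]
The integral form $d^2Rq$ has odd middle coefficient. Hence, in the variable $n$, the term $G_2(\ph)$ is exactly $\ph\star\ph$. We define the {\it profile} of the frame by
\[
\Phi(n)=-d^2\eta\,u_q(n)\qquad(n\in\Lambda),
\]
and also regard it as a function of the frequency $n\kk$. Since $D(n\kk)=d^2\eta q(n)(1+O(\eta^2\rho^4))$ on $\Lambda$, Section \ref{sec-model} gives, for even functions on $\Lambda$ with the weighted norm,
\begin{equation}\label{J}
\|\Phi\|\ll\eta,\qquad\|G(\Phi)\|\le\eta^3p^{o(1)},\qquad \|J^{-1}\|\ll\eta^{-1},\quad\text{where }J=D+A[\Phi].
\end{equation}

For fixed $n$ with $0<|n|\le2\rho$ and any integer $M$,
\begin{equation}\label{spread}
\Prob\big(r(n\kk)=M\big)\le c\,p^{-1/2+o(1)} .
\end{equation}
Indeed, the number of classes of discriminant $-mp$ which represent a given positive integer is at most the number of its divisors. Each class contains $O(1)$ of the forms $Q_\ell$, since all of them are comparable to $\sqrt p\,q_0$.

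Fix an absolute constant $C_0\ge1$ such that $|r(\kappa)|>C_0R$ implies $|D(\kappa)|\ge8\|\Phi\|$ for every frame.

\begin{definition}
A frequency $\kappa$ is {\rm soft} if $|r(\kappa)|\le C_0R$, and {\rm hard} otherwise. A soft $\kappa\ne0$ is {\rm attached} to a frame if $|b(\kappa,n\kk)|\le P^2\sqrt p$ for some $n$ with $0<|n|\le2\rho$.

A frequency $\xi\neq0$ is {\rm exceptional} if $|\mathbb E\,\omega^{a\xi X}|>p^{-1/100}$ for one of the random variables $X=x_1$ or $X=n\kk$, $n\in\Lambda$. A frame is {\rm regular} if no $h\kappa+n\kk$, with $\kappa$ attached to it and $|h|,|n|\le p^{2\eps}$, is exceptional.
\end{definition}

\begin{proposition}\label{regular}
There are at most $p^{0.3}$ exceptional frequencies. A random frame is regular with probability at least $1-p^{-1/50}$.
\end{proposition}

\pf Let $X'$ be an independent copy of $X$. Each value of $X$ has probability $\lesssim p^{-1/2}$, so Lemma \ref{parab} gives $\Prob(X-X'=\nu)\lesssim p^{-3/4}$ for $\nu\ne0$. Thus
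\[
\sum_\xi|\mathbb E\,\omega^{a\xi X}|^4=p\sum_\nu\Prob(X-X'=\nu)^2\lesssim p^{1/4},
\]
and the first assertion follows.

Suppose that $\xi=h\kappa+n\kk$ is exceptional and that $\kappa$ is attached by means of $k=n'\kk$. Put $r=r(k)$, so that $\sqrt p\le r\lesssim\sqrt p$. By \eqref{spread} it suffices to show that, over all frames, $r$ has only $\tO(p^{0.45})$ possible values. We may disregard those $r$ which have a square divisor larger than $p^{0.1}$.

Put $b_1=b(h\kappa,k)$ and $b_2=b(n\kk,k)$. These are $\tO(\sqrt p)$, and
\[
b_1^2=4r\,r(h\kappa)+\mu_1p,\qquad b_2^2=4r\,r(n\kk)+\mu_2p
\]
with integers $\mu_i=\tO(1)$, which we fix. Put $\mu=\mu_1+\mu_2$ and $v=b_1+b_2$. Then $v\equiv2a\xi k\not\equiv0\pmod p$, and
\begin{equation}\label{norm}
r\ \text{ divides the nonzero integer }\ (v^2-\mu p)^2-4\mu_1\mu_2p^2 .
\end{equation}
For each exceptional $\xi$, choose by Dirichlet's theorem coprime integers $1\le q\le p^{1/4}$ and $0<|s|\le p^{3/4}$ with $s\equiv4a\xi^2q\pmod p$. Then
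\[
qv^2=sr+zp,\qquad z=\tO(p^{1/4}).
\]
With $Z=z-\mu q$, \eqref{norm} gives $Z^2-4\mu_1\mu_2q^2=er$ for an integer $e=\tO(1)$, which we also fix.

Suppose first that $e\ne0$. If $\mu_1\mu_2=0$, then $er$ is a square, and $r$ has been disregarded. Otherwise we eliminate $r$ and get
\[
(2sZ+ep)^2-4seq\,v^2=e^2p^2-4sep\mu q+16s^2q^2\mu_1\mu_2 .
\]
The right side is nonzero modulo $p$. An equation $Ax^2+By^2=C$ with $ABC\ne0$ has at most $(|ABC|H)^{o(1)}$ integer solutions of height at most $H$ \cite[Lemma 3.5]{VW}. So each $\xi$ gives $p^{o(1)}$ values of $r$.

Suppose next that $e=0$. Then $\mu_1\mu_2$ is a square, and $z=tq$ with $t=\mu\pm2\sqrt{\mu_1\mu_2}$. Hence $q(v^2-tp)=sr$. There are three cases.

If $t=0$, then $\xi$ determines the squarefree part of $r$, and gives at most $p^{0.05}$ values of $r$.

If $t\neq0$ and $|s|\ge p^{0.4}$, the congruence $v^2\equiv tp\pmod s$ has $\tO(1)$ roots, since $\gcd(tp,s)\le|t|$. So each $\xi$ gives $\tO(p^{0.1})$ values of $v$, and thus of $r$.

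If $t\ne0$ and $|s|<p^{0.4}$, then $v^2-tp=\tO(p^{0.9})$. This leaves $\tO(p^{0.4})$ values of $v$ for all $\xi$ together, and by \eqref{norm} also $\tO(p^{0.4})$ values of $r$.

Since there are at most $p^{0.3}$ choices of $\xi$, the proof is complete.\done

\section{Reduction of the main problem to small matrices}\label{sec-red}

Let $\tau_1,\dots,\tau_N$ be independent random frames. The objects belonging to $\tau_s$ are denoted by $\kk_s,\Phi_s,J_s$. Put
\[
K_s=\{n\kk_s:n\in\Lambda\},\qquad K=\bigcup_s K_s,\qquad\Psi=\sum_s\Phi_s .
\]
The main problem is to find a solution of $G(\ph)=0$ close to $\Psi$.

Let $\kappa\notin K_s$ be attached to $\tau_s$. The {\it cluster} of $(s,\kappa)$ is the set $\cC$ of all $n\in\Z^2$ which can be reached from $0$ by steps of length at most $\rho$, through points at which $\kappa+n\kk_s$ is soft. Put $\cB=\{n:\dist(n,\cC)\le\rho\}$.

\begin{lemma}\label{cluster}
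A cluster has diameter $O(\rho^3)$. The frequencies $\kappa+n\kk_s$ lie outside $K_s\cup\{0\}$ for $n\in\cC$, and they are hard for $n\in\cB\setminus\cC$.
\end{lemma}

\pf If $\cC$ is not contained in a line, it has a point from which there are two independent steps $e,e'$. Otherwise take any point and a step $e=e'$ from it. Let $\kappa_0$ be the frequency at this point. Then $b(\kappa_0,e\kk_s)$ and $b(\kappa_0,e'\kk_s)$ are $O(R\rho^2)$. Let $n$, with $|n|\le\rho^4$, lead from this point to another point of $\cC$. Write $hn=ie+i'e'$ with integers $1\le h\le\rho^2$ and $|i|,|i'|\le\rho|n|$. Then
\[
h\big(r(\kappa_0+n\kk_s)-r(\kappa_0)-r(n\kk_s)\big)=i\,b(\kappa_0,e\kk_s)+i'\,b(\kappa_0,e'\kk_s),
\]
because the two sides are congruent and less than $p/2$ in absolute value. Thus $R|n|^2\ll R\rho^3|n|$. As the steps have length at most $\rho$, the bound on the diameter follows.

If a frequency of $\cC$ belonged to $K_s\cup\{0\}$, we would have $\kappa=n\kk_s$ with $|n|\ll\rho^3$. Since $\kappa$ is soft, this forces $|n|\ll1$, so $\kappa\in K_s$, a contradiction. The last assertion is clear.\done

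To keep the frames apart we use the group $\Gamma=(\Z^2)^N$ and the map $\pi(n_1,\dots,n_N)=\sum n_s\kk_s$ to $\Z_p$. Let $\Omega$ consist of the $\gamma\ne0$ with all $|n_s|\le\rho$ and at most 100 nonzero components. Such a point has frequency $\pi(\gamma)$. It is {\it pure} if it has one nonzero component, and {\it mixed} otherwise.

For the cluster of $(s,\kappa)$, let $\Omega_\cC$ consist of the $\gamma$ with $n_s\in\cB$, with $|n_t|\le\rho$ for $t\ne s$, and with at most 100 of these $n_t$ nonzero. Such a point has frequency $\kappa+\pi(\gamma)$. It is {\it mixed} if $n_t\neq0$ for some $t\ne s$.

\begin{lemma}\label{generic}
With probability $1-o(1)$ all the frames are regular and the following hold.

{\rm(G1)} The frequency $\nu$ of each mixed point of $\Omega$, or of any $\Omega_\cC$, has $|r(\nu)|\ge p^{1-\eps}$.

{\rm(G2)} If $\kappa\neq0$ is soft and attached to no frame, then $b(\kappa,k)^2|r(\kappa)|\ge Pp^{3/2}$ for all $k\in K$.

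{\rm(G3)} If $k\in K_s$ and $0<|r(\nu)r(\nu+k)|\le P^2p$, then $|r(\nu+k')|>P^2\sqrt p$ for all $k'\in K_t$, $t\ne s$.

{\rm(G4)} No two different frequencies with $|r|\le p^{1/5}$ differ by an element of $K\cup(K+K)$.
\end{lemma}

\pf Regularity follows from Proposition \ref{regular}. By \eqref{spread}, the expected number of pairs in Lemma \ref{pairs} with $k\in K_s$ is at most $cp^{-1/2+o(1)}$ times the bound stated there, where we may take $Y\ll R\rho^2$. The same holds with $2\rho$ in place of $\rho$. In particular the expected number of attached frequencies, and hence of mixed points, is at most $c^{O(1)}P^2$.

(G1) The frequency of a mixed point is $\xi+k$, where $k=n_t\kk_t$ is independent of $\xi$, and
\[
r(\xi+k)\equiv r(\xi)+2a\xi k+O(R\rho^2)\pmod p .
\]
If none of the $2h\xi$, $1\le h\le p^\eps$, is zero or exceptional, the Erd\H os--Tur\'an inequality gives $\Prob(|r(\xi+k)|<p^{1-\eps})\ll p^{-\eps}$. For a cluster we condition on the regular frame $\tau_s$. If $\xi=\kappa+n_s\kk_s$, the proviso holds by regularity and Lemma \ref{cluster}. In all other cases $\xi$ contains a further independent summand, and the proviso fails with probability $\lesssim p^{-0.2}$. Now sum over the mixed points.

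(G2) If $|r(\kappa)|\ge\sqrt p/P^3$, the inequality follows from the definition of attachment. For smaller $|r(\kappa)|$ use Lemma \ref{pairs} with dyadic $X\le\sqrt p/P^3$ and $B=(2Pp^{3/2}/X)^{1/2}$. The expected number of failures is at most $c^{O(1)}/P$.

(G3) Consider the pairs $(\nu,k)$ of the hypothesis for which the smaller of $|r(\nu)|,|r(\nu+k)|$ is about $X$. Then $X\lesssim\sqrt p$, and Lemma \ref{pairs} applies with $B\lesssim p/X$. The expected number of such pairs is $\lesssim\min(X,1+p^{1/6}/X)\lesssim p^{1/12}$. For each of them the conclusion fails with probability $\lesssim p^{-1/4}$, by Lemma \ref{parab} and \eqref{spread}.

(G4) There are $O(p^{2/5})$ differences, and by \eqref{spread} each lies in $K\cup(K+K)$ with probability $\lesssim p^{-1/2}$.\done

We call such a choice of frames {\it generic}, and assume it for the rest of the section. By (G1) the sets $K_s$ are disjoint.

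\begin{proposition}\label{reduction}
To the cluster $\cC$ of $(s,\kappa)$ belong real symmetric $\cC\times\cC$ matrices $S^0$ and $X(\tau_t)$, $t\neq s$, defined in \eqref{X} below. Here $S^0$ depends only on $(\tau_s,\kappa)$, and $X(\tau_t)$ only on $(\tau_s,\kappa,\tau_t)$. Suppose that for every cluster
\begin{equation}\label{gap}
S^0+\sum_{t\ne s}X(\tau_t)\quad\text{has no eigenvalue in }[-\eta^3,\eta^3].
\end{equation}
Then there is a $\ph$ as in Proposition \ref{equiv} with $\|\ph-\Psi\|_1\lesssim\eta^2$.
\end{proposition}

\pf {\it Step 1: an approximate solution.} Formulas \eqref{yz} and \eqref{G} make sense in the convolution algebra of $\Gamma$, with $\sigma,T,D$ evaluated at $\pi(\gamma)$. Summation over the fibres of $\pi$ commutes with $G$. We use the two algebra norms $\|\cdot\|$ and $\|\cdot\|_*$ with weights
\[
e^{\beta\sum|n_s|}\qquad\text{and}\qquad e^{\beta\sum|n_s|}\,p^{\frac14\#\{s\,:\,n_s\ne0\}} .
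\]
Let $\ph=\sum\ph_s$, where $\ph_s$ is real, even and supported on the $s$-th copy of $\Lambda$, and let $\|\ph\|\lesssim\eta$. Then $\|\ph\|_*\lesssim p^{-1/4}$. By (G1), the equation
\[
w=-D^{-1}(G-D)(\ph+w)\quad\text{on the mixed points of }\Omega
\]
has, by contraction in either norm, a unique small solution $w$ supported on these points. It is a power series in $\ph$, whose terms of degree at least $m$ are $\tO(\eta^m)$ in the norm $\|\cdot\|$, for each fixed $m$.

It remains to solve $G(\ph+w)=0$ at the pure points. Substituting the equation for $w$ into itself expresses the left side as a sum over trees. A tree has a {\it leg} labelled $\gamma$ for each factor $\ph(\gamma)$, and one more leg labelled by minus the point of evaluation. The labels have sum zero in $\Gamma$. Each vertex carries the kernel of some $G_m$. Each inner line carries a mixed point, which is the sum of the labels on one side of it, and the factor $-1/D$ at this point.

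At a point of the $s$-th copy of $\Lambda$, a frame $t\ne s$ must therefore contribute either no leg or at least two. So the equation on this copy is
\begin{equation}\label{reduced}
G(\ph_s)+\sum_{t\ne s}G^{st}(\ph_s,\ph_t)+\tO(\eta^5)=0 .
\end{equation}
Here $G^{st}$ consists of the terms of degree 3 and 4 which involve both frames, and the remainder consists of terms of degree at least 5. The cubic part of $G^{st}$ is $\Sigma_{\ph_t}(n\kk_s)\ph_s(n)$, and the factors $\sin2s_k$ in \eqref{Sigma} are $\tO(\eta)$. Thus $G^{st}=\tO(\eta^4)$, and its derivative on even functions is $\tO(\eta^3)$.

By \eqref{J} and contraction, $G(\ph_s)=0$ has on $\Lambda$ an even solution $\ph_s^0=\Phi_s+O(\eta^2p^{o(1)})$. In the same way, the system \eqref{reduced} has an even solution with
\begin{equation}\label{phis}
\ph_s=\ph_s^0-\sum_{t\ne s}J_s^{-1}G^{st}(\Phi_s,\Phi_t)+\tO(\eta^4).
\end{equation}
Let $\ph^*$ be the image of $\ph+w$ on $\Z_p$. Then $\ph^*(0)=0$. We have $\|G(\ph+w)\|_*\le1$, and the weight of this norm exceeds $p^{25}$ outside $\Omega\cup\{0\}$. Hence
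\begin{equation}\label{resid}
\sum_{\kappa\ne0}|G(\ph^*)(\kappa)|\le p^{-25}.
\end{equation}
Let $H$ be the symmetric matrix $G'(\ph^*)$ with row and column $0$ removed. We shall show that $H$ is invertible on even functions.

{\it Step 2: the matrices of a cluster.} Consider the cluster of $(s,\kappa)$. Let the operator \eqref{Gprime}, taken at $\ph+w$, act on functions on $\Gamma$, the point $\gamma$ now having frequency $\kappa+\pi(\gamma)$. In the two weights we replace $|n_s|$ by $\dist(n_s,\cC)$, and count only the components $t\neq s$ in the power of $p$. We eliminate the mixed points of $\Omega_\cC$ as in Step 1. This leaves on $\cB$ the symmetric matrix
\[
M=G'(\ph_s)+\sum_{t\ne s}H^{st}(\ph_s,\ph_t)+\tO(\eta^4).
\]
Here $H^{st}$ consists of the terms of degree 2 and 3 in $(\ph_s,\ph_t)$ which involve $\ph_t$. Its quadratic part is the diagonal matrix $\Sigma_{\ph_t}(\kappa+n\kk_s)=\tO(\eta^2(\eta+|D|))$. Its cubic part is a sum of trees with five legs.

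Put $M^0=G'(\ph_s^0)$ on $\cB$. Both $M-D$ and $M^0-D$ have norm at most $3\|\Phi_s\|$, whereas $|D|\ge8\|\Phi_s\|$ on $\cB\setminus\cC$. So the blocks of $M$ and $M^0$ on $\cB\setminus\cC$ have inverses of norm $O(1/\eta)$. Let $E$ extend functions from $\cC$ to $\cB$ in such a way that $M^0E$ vanishes off $\cC$. It has bounded weighted norm, and
\begin{equation}\label{E}
\text{the entries in row $n$ of $E$ are }\ O\Big(\frac{\eta}{\eta+|D(\kappa+n\kk_s)|}\Big).
\end{equation}
We define
\begin{equation}\label{X}
S^0=E^TM^0E,\qquad X(\tau_t)=E^T\Big(H^{st}(\Phi_s,\Phi_t)-A\big[J_s^{-1}G^{st}(\Phi_s,\Phi_t)\big]\Big)E .
\end{equation}
This definition uses (G1) only for points which involve no frames other than $\tau_s,\tau_t$. When that part of (G1) fails, we put $X(\tau_t)=0$.

By \eqref{phis} and \eqref{E}, both $X(\tau_t)$ and $(M-M^0)E$ are $\tO(\eta^3)$. The Schur complement of $M$ on $\cC$ is therefore
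\[
S=S^0+E^T(M-M^0)E+\tO(\eta^5)=S^0+\sum_{t\neq s}X(\tau_t)+\tO(\eta^4).
\]
By \eqref{gap}, $\|S^{-1}\|\le2\eta^{-3}$.

{\it Step 3: the attached frequencies.} Let $\ee_\kappa$ denote the unit vector at $\kappa$. For every attached $\kappa$ there is a real function $v$ on $\Z_p\setminus\{0\}$ with
\begin{equation}\label{param}
\|v\|_1\le p^2,\qquad\|Hv-\ee\|_1\le p^{-20},\qquad\text{where }\ee=\ee_\kappa\text{ or }\ee=\ee_\kappa+\ee_{-\kappa}.
\end{equation}
Indeed, if $\kappa$ has a cluster, Step 2 lets us solve the linearized equation exactly on $\Omega_\cC$, with the unit vector at $0$ as right side. If $\kappa\in K_s$, we solve it exactly on $\Omega$ with the even right side. This is possible because the derivative of the system \eqref{reduced} is $\bigoplus J_s+\tO(\eta^2)$. In both cases the solution has $\|\cdot\|_*\le p^2$, and the weight exceeds $p^{25}$ where the equation is not imposed, except at the removed point $0$ in the second case. The image on $\Z_p$ satisfies \eqref{param}.

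{\it Step 4: the other frequencies.} Let $H_0$ be the restriction of $H$ to the nonzero frequencies which are attached to no frame. We claim that in the $\ell^2$-norm
\begin{equation}\label{H0}
\|H_0^{-1}\|\ll p .
\end{equation}
Write $\ph^*=\Psi+\Psi'+\tO(\eta^3)$, where $\Psi'=\tO(\eta^2)$ is supported in $(K\cup(K+K))\setminus\{0\}$. Then
\[
H=D+A_1+A_2+A_3,\qquad A_1=A[\Psi],\qquad A_2=A[\Psi']+G_3'(\Psi),
\]
with $\|H-D\|\ll N\eta$, $\|A_2\|\lesssim\eta^2$ and $\|A_3\|\lesssim\eta^3$. Recall that $N\eta\rho^2\le P^{1/100}p^{-1/2}$.

If $\kappa\neq0$ is soft and not attached, then each $\kappa+k$, $k\in K$, is hard, and $|D(\kappa+k)|\gg|b(\kappa,k)|/p$. Let $F$ agree with $D^{-1}A_1$ on these $\ee_\kappa$ and vanish on the hard frequencies. Put $\Delta=|D|^{-1/2}$. Then $\Delta\ll p^{1/2}$, and $\Delta\ll p^{1/4}$ at hard frequencies. By (G2),
\[
\|F\Delta\|\ll N\eta\,p^{3/4}P^{-1/2}\le p^{1/4}P^{-0.4}.
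\]
It thus suffices to show that $\Delta(1-F)^TH_0(1-F)\Delta$ is within $1/2$ of the diagonal matrix $\mathrm{sign}\,D$. We consider three blocks.

In the hard--hard block, $A_2$ and $A_3$ contribute $o(1)$. In row $\nu$ of $\Delta A_1\Delta$, the entries with $|r(\nu)r(\nu+k)|>P^2p$ have absolute sum $O(N\eta\sqrt p/P)=o(1)$. By (G3) all other entries come from a single $K_s$, and by the choice of $C_0$ their absolute sum is at most $1/4$. So the error in this block has norm at most $1/4+o(1)$.

The hard--soft block is $\Delta(A_2+A_3-(H-D)F)\Delta$, which is $o(1)$ by the bounds above.

By the same bounds, the soft--soft block is $\Delta(D+A_2-A_1D^{-1}A_1)\Delta+o(1)$. The diagonal entry of $A_2-A_1D^{-1}A_1$ at $\kappa$ is $\Sigma_\Psi(\kappa)$. By Lemma \ref{self} and (G2),
\[
|\Sigma_\Psi(\kappa)|\ll\sum_k\Psi(k)^2\,\frac{\eta\rho^2p^2}{b(\kappa,k)^2}=o(|D(\kappa)|).
\]
By (G4), the off-diagonal part of $\Delta A_2\Delta$ is $\tO(p^{-1/10})$. An off-diagonal term of $A_1D^{-1}A_1$ comes from an equality $\nu=\kappa+k=\kappa'+k'$ with $\kappa\neq\kappa'$. Here $k$ and $k'$ belong to different frames, since otherwise $\kappa$ would be attached by means of $k-k'$. By (G3), both $|r(\nu)r(\kappa)|$ and $|r(\nu)r(\kappa')|$ exceed $P^2p$. These terms therefore contribute $O((N\eta)^2p/P^2)=o(1)$. This proves \eqref{H0}.

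{\it Step 5: Newton's method.} Let $\psi$ be even, with $\psi(0)=0$ and $\|\psi\|_2=1$. By \eqref{param} and the symmetry of $H$, we have $|\psi(\kappa)|\le p^2\|H\psi\|_2+p^{-20}$ at each attached $\kappa$. With \eqref{H0} this gives $1\ll p^{7/2}\|H\psi\|_2+p^{-18}$. So on even functions $H$ has an inverse of $\ell^1$-norm at most $p^5$. The second derivative of $G$ is bounded in $\ell^1$. By \eqref{resid}, the map $\ph\mapsto\ph-H^{-1}G(\ph)$, with the coefficient at $0$ omitted, is a contraction of the even ball of radius $p^{-10}$ about $\ph^*$. Its fixed point is the required solution.\done

\section{Solution of the main problem}\label{sec-sol}

\begin{proposition}\label{allgood}
With probability $1-o(1)$, the frames are generic and \eqref{gap} holds for every cluster.
\end{proposition}

The proof uses three lemmas. Call the cluster of $(s,\kappa)$ {\it critical} if $b(\kappa,k)^2|r(\kappa)|<cR^3$ for some $k\in K_s$.

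\begin{lemma}\label{noncrit}
For generic frames, \eqref{gap} holds for every cluster which is not critical. For each $s$, the expected number of $\kappa$ with a critical cluster is at most $c^8$.
\end{lemma}

\pf Suppose that the cluster is not critical, and put $\alpha=\min_{k\in K_s}|b(\kappa,k)|/p$. Then $\alpha\gg\sqrt c\,\eta$, so $\cC=\{0\}$ and $|D|\gg\alpha$ on $\cB\setminus\cC$. Expanding the Schur complement and using Lemma \ref{self}, we get
\[
S^0=D(\kappa)+\Sigma_{\Phi_s}(\kappa)+O(p^{o(1)}\eta^3\alpha^{-2})=D(\kappa)+O(p^{o(1)}\eta^3\alpha^{-2}).
\]
Since $\eta^3\alpha^{-2}\ll|D(\kappa)|/c$, we have $|S^0|\ge1/p$. As $\sum X(\tau_t)=\tO(\eta^3)$, \eqref{gap} follows. The second assertion follows from \eqref{spread} and Lemma \ref{pairs}, with dyadic $X\le C_0R$, $Y\ll R\rho^2$ and $B=(2cR^3/X)^{1/2}$.\done

The next lemma is the central one. It says that a further frame, with probability not too small, changes the matrix of a given cluster by a prescribed amount in a prescribed direction.

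\begin{lemma}\label{tune}
Fix a regular frame $\tau_s$ and one of its clusters. There are $p^{o(1)}$ symmetric matrices $Z_\iota$ and real numbers $w_\iota$, all of size at most $p^{o(1)}$, such that $\sum w_\iota Z_\iota\ge I$ and the following holds. For every $\iota$ and every $\alpha\in[c^{-20},c^{-4}]$, a random frame $\tau$ satisfies
\begin{equation}\label{tuned}
X(\tau)=\eta^3\alpha^{-2}\big(Z_\iota+O(p^{o(1)}/g)\big)
\end{equation}
with probability at least $\alpha/(10c)$.
\end{lemma}

\pf Let $k_1,k_2$ and $\Phi$ belong to $\tau=(\ell,j,d)$. Let $U$ be the set of frequencies of $\cB$ and of $K_s$, taken up to sign. It has $p^{o(1)}$ elements and does not contain $0$. The quadratic part of $H^{st}$ and the cubic part of $G^{st}$ contribute to \eqref{X} a sum
\begin{equation}\label{Ysum}
\sum_{\nu\in U}\Sigma_\Phi(\nu)Y_\nu ,
\end{equation}
in which the $Y_\nu$ do not depend on $\tau$. Namely, $n\in\cB$ contributes $E^T\ee_n\ee_n^TE$ to $Y_{\kappa+n\kk_s}$, and a pair $\pm n\in\Lambda$ contributes $-E^TA[J_s^{-1}\Phi_s(n)(\ee_n+\ee_{-n})]E$ to $Y_{n\kk_s}$. By \eqref{J} and \eqref{E},
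\begin{equation}\label{Ybound}
\|Y_\nu\|\le p^{o(1)}\eta^2(\eta+|D(\nu)|)^{-2}.
\end{equation}
By Lemma \ref{cluster}, the sum of the $Y_\nu$ over the frequencies of $\cC$ is $\ge I$.

Let $V=\{\nu\in U:|r(\nu)|\le p^{0.6}\}$. The indices will be the pairs $\iota=(\nu_0,d)$ with $\nu_0\in V$ and $d\in\{1,3\}$. Fix one of them. For $\pm\nu\in V$ and $k=n\kk$, $n\in\Lambda$, we call the pair $(\nu,k)$ {\it resonant} if
\[
n=(i,0)\qquad\text{and}\qquad i\nu=h\nu_0\ \text{ for an integer $h$ with }|h|\le3g .
\]
We shall prove that with probability at least $\alpha/(10c)$ the frame has the given $d$ and satisfies

(i) $a\nu_0k_1/p\equiv\frac12+\alpha'\pmod1$, where $|\alpha'-\alpha|\le2\alpha/g$;

(ii) $\langle2a\nu k/p\rangle\ge g\alpha$ for all pairs which are not resonant;

(iii) the part of (G1) needed to define $X(\tau)$.

\noindent We shall then deduce \eqref{tuned} from these conditions.

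{\it The probability.} Recall that $k_1=dcx_1$. Consider the following condition on $x_1\in\Z_p$:

(ii$'$) for all $\nu\in V$ and $1\le m\le c^2$, either $m\nu=hc\nu_0$ with $|h|\le3g$, or $\langle2am\nu dx_1/p\rangle\ge5g\alpha$.

We first count the $x_1$ in all of $\Z_p$ which satisfy (i) and (ii$'$). Put $L=2\alpha p$, and let $x_1$ be determined by $2a\nu_0dcx_1=y$, where $y$ is a prime in $[L,L+L/g]$. There are $\gg L/(g\log p)$ such primes, since the prime number theorem holds in intervals $[L,L+L']$ with $L'\ge L^{0.9}$ \cite{In}. As $y$ is odd, (i) holds with $|\alpha'-\alpha|\le\alpha/g$.

We have $2am\nu dx_1=\lambda y$, where $\lambda=m\nu/(c\nu_0)\in\Z_p$. Suppose that $\lambda$ is not an integer of absolute value at most $3g$, and consider the primes $y$ for which $\lambda y\equiv z$ with $|z|\le3gL$. Their slopes $z/y$ lie in $[-3g,3g]$. They are distinct, because a slope shared by two primes is an integer and hence equals $\lambda$. They differ by at least $p/(4L^2)$, because $p$ divides $zy'-z'y$. So there are $O(g\alpha L)$ such primes. Summed over $m$ and $\nu$ this is $o(L/(g\log p))$. Hence at least $\alpha p/c$ elements $x_1$ satisfy (i) with $\alpha/g$ in place of $2\alpha/g$, and (ii$'$) with $6g\alpha$ in place of $5g\alpha$. Call them {\it good}.

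Now we pass to the $x_1$ of a random frame. Write $\kk_s=(k_{s1},k_{s2})$. The quantities in (i) and (ii$'$) are integer combinations, with coefficients at most $c^3$, of the coordinates of
\[
\vartheta(x_1)=(a\kappa x_1,\ ak_{s1}x_1,\ ak_{s2}x_1)/p\in(\mathbb R/\Z)^3 .
\]
Let $f=\max(0,1-c^{30}\dist(\cdot,\mathcal G))$, where $\mathcal G$ is the image of the good elements. If $f(\vartheta(x_1))>0$, then (i) and (ii$'$) hold. The Fej\'er mean of $f$ of degree $p^\eps$ is uniformly within $p^{-\eps/2}$ of $f$. Each of its terms is a multiple of $\omega^{a\xi x_1}$ with $\xi=h\kappa+n\kk_s$, and $\xi$ is not exceptional because $\tau_s$ is regular. So the expectation of $f(\vartheta(x_1))$ differs from its average over $\Z_p$ by $O(p^{-\eps/2}+p^{3\eps-1/100})$. Thus (i) and (ii$'$) hold with probability at least $\alpha/(2c)$.

Fix such an $\ell$. If $n_2=0$, then (ii) follows from (ii$'$) with $m=c|n_1|$. If $n_2\ne0$, then $2a\nu k$ depends on $j$ only through the term $2an_2j\nu dx_1$. If (ii) fails for two values $j\ne j'$, the first alternative of (ii$'$) must hold for $m=|n_2(j-j')|$. There are $O(g)$ such $m$. So each pair $(\nu,n)$ excludes $O(g)$ of the at least $c/g=g^2$ values of $j$, and (ii) holds with conditional probability $1-o(1)$. The given $d$ has probability $1/2$. Finally, by the proof of Lemma \ref{generic}, (iii) fails with probability at most $p^{-\eps+o(1)}$. This proves the lower bound $\alpha/(10c)$.

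{\it The trees with five legs.} Assume (i)--(iii). By \eqref{E} and (iii), the terms of $X(\tau)$ which involve a frequency of $U\setminus V$ are $\tO(\eta^3p^{-0.1})$ and can be neglected. For $\nu\in V$ we have $|D(\nu+k)|\gg\alpha$ if $(\nu,k)$ is resonant, and $|D(\nu+k)|\gg g\alpha$ otherwise.

Apart from \eqref{Ysum}, the matrix $X(\tau)$ is made up of trees with five legs, coming from the cubic part of $H^{st}$ and the quartic part of $G^{st}$. Call a leg {\it new} if it belongs to $\tau$, and {\it old} otherwise. An inner line separates two legs from the other three. Since it is mixed, one of the two is an old leg $\nu$ and the other a new leg $k$, and its factor is $-1/D(\nu+k)$. So a tree contributes $O(p^{o(1)}\eta^3\alpha^{-2}/g)$, unless it has two inner lines and both are resonant.

We claim that in this case the tree vanishes. It has three vertices, all of type $G_2$. The outer ones have legs $(\nu_1,i_1k_1)$ and $(\nu_2,i_2k_1)$, and the middle one has the fifth leg. We may assume that $i_1,i_2$ are odd, since $\Phi$ vanishes on $2\Z^2$. If the fifth leg is new, its label is $(-i_1-i_2,0)$, and $\Phi$ vanishes there.

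If the fifth leg $\nu_3$ is old, then $i_2=-i_1$ and $\nu_1+\nu_2+\nu_3=0$. Thus $i_1\nu_m=h_m\nu_0$ for $m=1,2,3$, with $h_1+h_2+h_3=0$ and $h_m=O(g)$. The congruences $i_1^2r(\nu_m)\equiv h_m^2r(\nu_0)$ are equalities, since both sides are small. Hence
\[
\big(r(\nu_3)-r(\nu_1)-r(\nu_2)\big)^2=4r(\nu_1)r(\nu_2),
\]
so $\sigma(\nu_1)\sigma(\nu_2)\sigma(\nu_3)=1$. But the kernel $\chi$ is nonzero only if the product of $\sigma$ around the vertex is $-1$. If this held at all three vertices, multiplication would give $\sigma(\nu_1)\sigma(\nu_2)\sigma(\nu_3)=-1$. This proves the claim.

{\it The main term.} Insert \eqref{Sigma} in \eqref{Ysum}, and note that $s_k=O(p^{-0.4})$. By \eqref{Ybound}, the pairs which are not resonant contribute $O(p^{o(1)}\eta^3(g\alpha)^{-2})$. For a resonant pair, $\vartheta_k\equiv\pi h(\frac12+\alpha')\pmod\pi$. If $h$ is even, the denominator in \eqref{Sigma} is close to 1, and the term is negligible. If $h$ is odd, the denominator is $(\pi h\alpha)^2(1+O(1/g))$. Also
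\[
\Phi(i,0)=-d^2\eta\big(u(i,0)+O(1/g)\big),\qquad T(ik_1)=\tfrac12d^2\eta i^2\big(1+O(1/g)\big).
\]
We obtain \eqref{tuned} with $Z_{(\nu_0,d)}=d^4Z'_{\nu_0}+d^6Z''_{\nu_0}$, where
\[
Z'_{\nu_0}=\frac4{\pi^2}\sum_{i,h}\frac{u(i,0)^2}{h^2}\,\frac{T(\nu)}{\eta}\,Y_\nu,\qquad
Z''_{\nu_0}=\frac2{\pi^2}\sum_{i,h}\frac{i^2u(i,0)^2}{h^2}\,Y_\nu .
\]
The sums run over the positive odd $i\le\rho$ and $h\le3g$ for which $\nu=\pm h\nu_0/i$ belongs to $V$. These matrices have norm at most $p^{o(1)}$.

Using both values of $d$, we can write $Z''_{\nu_0}$ as a bounded linear combination of the $Z_\iota$. In $Z''_{\nu_0}$ the term $i=h=1$ is a fixed positive multiple of $Y_{\nu_0}$. By Proposition \ref{model}(c), the other coefficients add up to at most $1.1\,\pi^2/8-1<1/2$ times this one. By diagonal dominance each $Y_\nu$, $\nu\in V$, is a combination of the $Z''_{\nu_0}$ with bounded coefficients. Summing over the frequencies of $\cC$ gives the numbers $w_\iota$.\done

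\begin{lemma}\label{wegner}
Fix a regular frame $\tau_s$ and one of its clusters. Then \eqref{gap} fails with probability at most $c^{-30+o(1)}$.
\end{lemma}

\pf Let $(t_\iota)$ be independent and uniform in $[1,2]$. For every symmetric $S$ and $\zeta>0$,
\begin{equation}\label{W}
\Prob\Big(S+\sum t_\iota Z_\iota\text{ has an eigenvalue in }[-\zeta,\zeta]\Big)\le2\zeta\,|\cC|\sum|w_\iota|\le\zeta p^{o(1)} .
\end{equation}
Indeed, along each line $t+\lambda w$ every eigenvalue increases with $\lambda$ at rate at least one, so the bad $\lambda$ have measure at most $2\zeta|\cC|$. Integration over the lines which meet the cube gives \eqref{W}.

We apply this at 180 scales. For $0\le i\le180$ put $\alpha_i=c^{-4}g^{-i/4}$ and $\zeta_i=\eta^3\alpha_i^{-2}$. Then $\alpha_{180}=c^{-19}$, $\zeta_0\ge\eta^3$ and $\zeta_i=g^{1/2}\zeta_{i-1}$. For $i\ge1$, let $\mu_{i,\iota}$ be the law of a frame chosen as follows: take $t$ uniform in $[1,2]$, and then take a random frame conditioned on \eqref{tuned} with $\alpha=\alpha_it^{-1/2}$. Such a frame has
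\[
X(\tau)=\zeta_i\big(tZ_\iota+O(p^{o(1)}/g)\big).
\]
By Lemma \ref{tune}, the law $\mu$ of a random frame satisfies $\mu\ge\frac1{20}c^{-20}\mu_{i,\iota}$. There are $p^{o(1)}$ types $(i,\iota)$. So $\mu$ is a mixture of the $\mu_{i,\iota}$, each with weight $c^{-20-o(1)}$, and one further law.

We draw the $N-1$ other frames by first drawing their types in this mixture. Since $N=c^{21}$, all types $(i,\iota)$ occur except with probability at most $\exp(-\sqrt c)$. Select one frame of each type, and condition on the types and on all frames not selected.

Let $S_i$ be the matrix in \eqref{gap} with the selected frames of the scales less than $i$ left out. If $S_1$ has an eigenvalue in $[-\zeta_0,\zeta_0]$, then each $S_i$, $1\le i\le180$, has an eigenvalue of modulus at most $p^{o(1)}\zeta_{i-1}$. But
\[
S_i=S_{i+1}+\zeta_i\sum_\iota t_\iota Z_\iota+O(p^{o(1)}\zeta_i/g),
\]
where the $t_\iota$ are independent of the frames of higher scales. By \eqref{W}, the event for $S_i$ has conditional probability at most $p^{o(1)}g^{-1/2}$. The product of these 180 bounds is $c^{-30+o(1)}$.\done

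\pfof{Proposition \ref{allgood}} By Lemmas \ref{generic} and \ref{noncrit}, we need only consider the critical clusters of regular frames. By Lemmas \ref{noncrit} and \ref{wegner}, the expected number of these for which \eqref{gap} fails is at most $Nc^8c^{-30+o(1)}=c^{-1+o(1)}$.\done

\pfof{Theorem \ref{main}} By Propositions \ref{reduction} and \ref{allgood}, with probability at least $1/2$ the frames give a solution $\ph=\Psi+\tO(\eta^2)$. We have $\|\ph\|_1\ll N\eta$. Since the $K_s$ are disjoint and $u(1,0)>0$, we also have $|\ph(k_{s1})|\gg\eta$ for every $s$. So all the $k_{s1}$ lie in a set of size $O(N)$ determined by $\ph$. By \eqref{spread}, any one solution is obtained with probability at most
\[
\big(Nc\,p^{-1/2+o(1)}\big)^N\le p^{-N/3}.
\]
Hence there are at least $\frac12p^{N/3}\ge e^N$ different solutions. By Proposition \ref{equiv} they give, after division by $x_0$, as many normalized bi-unimodular sequences. These are even and lie within $O(N\eta)=O(c^{23}p^{-1/2})$ of $\omega^{-j^2/(2a)}$. It remains to take $\eps$ so small that $23\eps^3<\theta$, and to put $\delta=20\eps^3$.\done

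\section{Corollaries (cyclic roots and Hadamard matrices)}\label{sec-cor}

The substitution $z_j=x_{j+1}/x_j$ is a bijection from the normalized bi-unimodular $p$-sequences onto the unimodular cyclic $p$-roots. The matrix $(x_{j-k})$ is a complex Hadamard matrix exactly when $x$ is bi-unimodular (see \cite{Bj,Ha}). Two complex Hadamard matrices $H,H'$ are {\it equivalent} if $H'=M_1HM_2^{-1}$ with unitary monomial matrices $M_1,M_2$.

\begin{corollary}
There is a $\delta>0$ such that, for all sufficiently large primes $p$, both the number of unimodular cyclic $p$-roots and the number of equivalence classes of circulant complex Hadamard matrices of order $p$ lie between $\exp(p^\delta)$ and $\binom{2p-2}{p-1}$.
\end{corollary}

\pf The upper bound is Haagerup's \cite{Ha}. For the lower bounds it suffices, after decreasing the $\delta$ of Theorem \ref{main}, to show that the class of a complex Hadamard matrix $H$ contains at most $p^4$ circulant matrices with diagonal 1.

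The pairs $(M_1,M_2)$ which fix $H$ form a group. Modulo scalars it embeds in $S_p\times S_p$, since $H$ has no zero entry. Fix a Sylow $p$-subgroup of the quotient; its order is at most $p^2$. Let $C$ be the cyclic shift. If $H'=M_1HM_2^{-1}$ is circulant, then the pair $(M_1^{-1}CM_1,M_2^{-1}CM_2)$ fixes $H$ and has order $p$. Changing $(M_1,M_2)$ by an element of the group, we may assume that this pair maps into the chosen Sylow subgroup. That leaves at most $p^3$ pairs. Each of them determines $M_1$ and $M_2$ up to scalars and powers of $C$, and so leaves at most $p$ matrices $H'$ with diagonal 1.\done

\begin{remark}{\rm
The sequences of Theorem \ref{main}, with $\theta<1/2$, are not invariant under any multiplier $j\mapsto mj$ other than $m=\pm1$. Invariance would make $\omega^{a_0(m^2-1)j^2}$ uniformly close to 1, whereas its mean has modulus $p^{-1/2}$ if $m^2\neq1$. So they are of a different kind from the examples in \cite{Bj} and \cite{BH}.

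Our $\delta$ is very small, and we have not tried to optimize it. The proof does not decide whether the number of bi-unimodular $p$-sequences grows exponentially in $p$.}
\end{remark}

\begin{thebibliography}{99}
\bibitem{Be} Y. Benoist, {\it Fourier transform in cyclic groups}, arXiv:2406.11529.
\bibitem{Bj} G. Bj\"orck, {\it Functions of modulus 1 on $\Z_n$ whose Fourier transforms have constant modulus, and ``cyclic $n$-roots''}, in: Recent Advances in Fourier Analysis and its Applications, Kluwer, 1990, 131--140.
\bibitem{BH} G. Bj\"orck and U. Haagerup, {\it All cyclic $p$-roots of index 3, found by symmetry-preserving calculations}, arXiv:0803.2506.
\bibitem{Bo} J. Bourgain, {\it Quasi-periodic solutions of Hamiltonian perturbations of 2D linear Schr\"odinger equations}, Ann. of Math. 148 (1998), 363--439.
\bibitem{Cho} C.-H. Cho, {\it Holomorphic discs, spin structures, and Floer cohomology of the Clifford torus}, Int. Math. Res. Not. 2004, 1803--1843.
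\bibitem{CGOS} J. Cilleruelo, M. Z. Garaev, A. Ostafe and I. E. Shparlinski, {\it On the concentration of points of polynomial maps and applications}, Math. Z. 272 (2012), 825--837.
\bibitem{CW} W. Craig and C. E. Wayne, {\it Newton's method and periodic solutions of nonlinear wave equations}, Comm. Pure Appl. Math. 46 (1993), 1409--1498.
\bibitem{Ha} U. Haagerup, {\it Cyclic $p$-roots of prime length $p$ and related complex Hadamard matrices}, arXiv:0803.2629.
\bibitem{HJ} P. de la Harpe and V. F. R. Jones, {\it Paires de sous-alg\`ebres semi-simples et graphes fortement r\'eguliers}, C. R. Acad. Sci. Paris 311 (1990), 147--150.
\bibitem{In} A. E. Ingham, {\it On the difference between consecutive primes}, Quart. J. Math. 8 (1937), 255--266.
\bibitem{KSSZ} B. Kerr, I. D. Shkredov, I. E. Shparlinski and A. Zaharescu, {\it Energy bounds for modular roots and their applications}, arXiv:2103.09405.
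\bibitem{Mo} H. L. Montgomery, {\it Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}, Amer. Math. Soc., 1994.
\bibitem{MW} A. Munemasa and Y. Watatani, {\it Paires orthogonales de sous-alg\`ebres involutives}, C. R. Acad. Sci. Paris 314 (1992), 329--331.
\bibitem{VW} R. C. Vaughan and T. D. Wooley, {\it Further improvements in Waring's problem}, Acta Math. 174 (1995), 147--240.
\bibitem{We} F. Wegner, {\it Bounds on the density of states in disordered systems}, Z. Phys. B 44 (1981), 9--15.
\end{thebibliography}
\end{document}
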